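# A Dichotomy Theorem for Co-Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** A co-design problem is a diagram of components, each relating the functionality it provides to the resources it requires, with feedback allowed. This paper determines which libraries of components keep such problems tractable as the diagrams grow. Ports carry positive real quantities, diagrams may use constant gains and limits, and solutions are required up to a relative tolerance $\varepsilon$. The components are arbitrary closed relations.

Every finite library falls into exactly one of two cases. In the first, each physical unit can be assigned a power mean (minimum and maximum included) or the median so that all components are closed under these means. Every diagram can then be solved in time polynomial in its size, the logarithm of its dynamic range, and $1/\varepsilon$. In the second, the library can imitate every closed relation on a small range of values, and solving its diagrams is NP-hard for some fixed $\varepsilon$. Monotonicity of the components is not needed, so this is also a dichotomy for approximate constraint satisfaction over the reals, covering all closed extensions of difference constraints. The main step shows that every closed clone of monotone homogeneous means is locally trivial or contains a power mean or the median.

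## I. Introduction

An engineer who assembles a system from models of its parts would like to know in advance that the assembled model can be solved. Censi's theory of co-design [1] gives one form of this assurance. Each part is a monotone relation between functionality and resources, and parts may be wired in any pattern, including loops. The minimal resources for the whole system are a least fixed point in a space of antichains. Convexity is not required.

*The cost of generality.* The assurance does not extend to running time. The bound in [1] involves the width of the product of the feedback wires, which can be exponential in their number even after discretization. The growth of intermediate antichains remains an obstacle for current solvers [2]. Cai et al. [3] ask which classes of co-design problems admit scalable computation, and develop the linear and convex cases. Geometric programming [4] and Parker's partial order programs [5] supply other classes. Each of these is a sufficient condition, and none tells us whether further classes remain to be found.

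*Contribution: A classification of the tractable libraries.* This paper gives the complete list for real-valued components solved up to a tolerance. There are four sources of tractability:

- convexity after a change of variables $X\mapsto X^p$ or $X\mapsto\ln X$;
- absence of trade-offs among resources;
- absence of trade-offs among functionalities;
- constraints that couple only two quantities at a time.

Different physical units may use different sources. Every other library is locally universal and NP-hard. For example, with a single unit, addition and multiplication, just two maximal classes remain: the log-log convex components of geometric programming, and the components without resource trade-offs.

Earlier classifications of real constraints treat semilinear or semialgebraic relations, and typically assume the equation $x+y=z$, which fixes the relevant notion of convexity beforehand. Here the relations are only assumed closed, and the proof has to produce the change of variables that makes them convex.

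*Outline.* Sec. II recalls facts about means. Sec. III defines libraries and diagrams, and Sec. IV states the problem and the results. Sec. V classifies clones of means. Sec. VI derives the dichotomy for libraries, and Sec. VII gives the algorithm and the hardness proof. Sec. VIII works out examples. Sec. IX discusses related work.

## II. Background

Vectors are ordered componentwise, and functions of real arguments act on vectors coordinatewise. We write $|\cdot|$ for the Euclidean norm and $\operatorname{dist}$ for distance in the maximum norm.

**Definition 1 (Mean).** A *mean* is a nondecreasing map $\varphi:\mathbb R^k\to\mathbb R$ with $\varphi(0)=0$ and
$$\varphi(x_1+c,\dots,x_k+c)=\varphi(x_1,\dots,x_k)+c\qquad(c\in\mathbb R).$$

A mean satisfies $\varphi(c,\dots,c)=c$ and is 1-Lipschitz for the maximum norm. By the Arzelà–Ascoli theorem, the $k$-ary means form a compact metrizable space under pointwise convergence, and composition is continuous.

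**Definition 2 (Standard means).** Let $g_p(t)=(e^{pt}-1)/p$ for real $p\ne0$, and $g_0(t)=t$. Put
$$E_p(x_1,\dots,x_k)=g_p^{-1}\Big(\frac1k\sum_i g_p(x_i)\Big),\qquad E_{-\infty}=\min,\qquad E_{+\infty}=\max .$$
The *standard means* are the ternary maps $E_p$, $p\in[-\infty,+\infty]$, and the median $\operatorname{med}$ of three numbers.

In the variables $X=e^x$, a mean is positively homogeneous, and $E_p$ becomes the power mean $M_p$. For finite $p$, replacing the weights $1/k$ by any probability vector gives the *weighted* versions of $E_p$.

**Definition 3 (Clone).** In this paper, a *clone* is a set of means that contains the projections and is closed under composition and pointwise limits. It is *locally trivial* if there is $d>0$ such that every member, of any arity $k$, agrees with a projection on $[0,d]^k$.

Compactness gives an *interpolation principle*: a function that agrees with some member of a clone on each finite subset of its domain is the restriction of a member. We will combine it with an elementary inequality. If $x$ is a Euclidean nearest point of a set $K$ to $z$, then
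$$x+w\in K\quad\Longrightarrow\quad (z-x)\cdot w\le\tfrac12|w|^2. \tag{1}$$

Two classical results will be used.

**Lemma 1 (Post [6]).** Consider a set of monotone idempotent operations on a two-element chain that contains the projections and is closed under composition. If it contains a non-projection, it contains binary minimum, binary maximum, or ternary majority.

**Lemma 2 (Schauder–Tychonoff [7]).** A continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.

## III. Libraries and Diagrams

Fix a finite set $\Omega$ of *units*, such as mass, power and cost. A physical quantity $X>0$ is represented by its logarithm $x=\ln X$. Capital letters will denote physical values in the examples.

**Definition 4 (Library).** A *component* with $m$ ports is a closed set $D\subseteq\mathbb R^m$ together with a unit for each coordinate. A *library* is a set of components.

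A component is a *design problem* if its ports are divided into functionalities $f$ and resources $r$, and membership is preserved when $f$ decreases or $r$ increases. These are the feasibility relations of [1], restricted to positive quantities. The theorems below hold for all components.

**Example 1.** The *adder* $R\ge F_1+F_2$, the *multiplier* $R\ge F_1F_2$ and the *rounder* $R\ge\lceil F\rceil$ are design problems. So is the choice of one part from a finite catalogue.

**Definition 5 (Diagram).** The *plumbing* consists of the *gains* $f+c\le r$ and the *limits* $f\le c$ and $r\ge c$, for each unit and each rational $c$. Both ports of a gain have the same unit.

A *diagram* over a library has finitely many wires, each with a unit, and finitely many nodes. A node is a component from the library or the plumbing, with each port attached to a wire of the same unit.

An edge in the sense of [1] is a wire joining one resource to one functionality. For design problems, a wire with more ports abbreviates the use of the trivial blocks "maximum" and "copy". No restriction is placed on cycles.

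**Definition 6 (Tolerance).** An *$\varepsilon$-solution* assigns a real number to each wire so that, at every node, the tuple $x$ of port values satisfies $\operatorname{dist}(x,D)\le\varepsilon$ for the node's component $D$. A *solution* is a $0$-solution.

In physical terms, each port of each component is allowed an error factor $e^{\varepsilon}$.

As in [1], the solver is given a way to query individual components. A *test of accuracy $\eta$* takes a rational point $x$. It accepts if $\operatorname{dist}(x,D)\le\eta$, rejects if $\operatorname{dist}(x,D)>2\eta$, and may do either in between. For a design problem, this is one feasibility query, made after lowering the functionalities and raising the resources by amounts between $\eta$ and $2\eta$. Each test counts as one step.

## IV. Problem Statement and Summary of Results

**Problem 1.** Fix a library. Given a diagram, an integer $B\ge1$ and a rational $\varepsilon\in(0,1)$, either return an $\varepsilon$-solution, or correctly report that there is no solution with all values in $[-B,B]$.

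The two sides of the dichotomy are as follows.

**Definition 7 (Mixable).** A library is *mixable* if one can choose a standard mean $\varphi_\omega$ for each unit $\omega$ with the following property. Whenever three points lie in a component, so does the point obtained by applying, in each coordinate, the mean of that coordinate's unit.

Table I gives the meaning of this condition for design problems with a single unit.

**Table I.** Closure under the standard means.

| Mean | Property of the design problem |
|---|---|
| $E_p$, $p$ finite and nonzero | convex in the variables $X^p$ |
| $E_0$ | convex in the variables $\ln X$ (log-log convex) |
| $\min$ | the resources feasible for a given functionality are closed under minimum |
| $\max$ | the functionalities feasible for given resources are closed under maximum |
| $\operatorname{med}$ | a conjunction of monotone constraints on at most two ports each |

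**Definition 8 (Universal).** A library is *universal* if there are a unit $\omega$ and a number $d>0$ with the following property. For every $n$, every nonempty compact $S\subseteq[0,d]^n$ and every $\delta>0$, there are $\varepsilon>0$ and a diagram with a list of $n$ marked wires of unit $\omega$ such that:

1. every point of $S$ is the marked tuple of a solution;
2. the marked tuple $x$ of every $\varepsilon$-solution satisfies $\operatorname{dist}(x,S)<\delta$.

There are two main results.

1) A **structural result** (Theorem 2): every library is either mixable or universal, and not both.

2) A **computational result** (Theorem 3): for a finite mixable library, Problem 1 can be solved in time polynomial in the input size, $B$ and $1/\varepsilon$. For a universal library, it is NP-hard with $B$ and $\varepsilon$ fixed.

*Approach.* We study the operations that combine feasible points into feasible points. The plumbing forces these operations to be means, so the task is to understand clones (Theorem 1). A binary mean moves one point toward another. Unless the clone contains $\min$, $\max$ or $\operatorname{med}$, there are two possibilities. If there are no small moves, the clone is locally trivial. If there are, their limits form a convex cone of velocity fields. Averaging a field along its own flow gives another field in the cone, and a fixed point of this averaging generates a power mean.

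## V. Classification of Clones of Means

> **Theorem 1.** Every clone is locally trivial or contains a standard mean.

*Proof.* Let $\mathcal C$ be a clone containing none of $\min$, $\max$, $\operatorname{med}$. Equation (2) below defines a number $d\ge0$. If $d>0$, then $\mathcal C$ is locally trivial by Prop. 2. If $d=0$, Props. 3 and 4 show that $\mathcal C$ contains the binary $E_p$ for some real $p$. Composition gives the weighted versions with dyadic weights, and the ternary $E_p$ is a limit of these. ∎

For the rest of the section, $\mathcal C$ is a clone containing none of $\min$, $\max$, $\operatorname{med}$.

### A. Moves

A *move* is a function $\psi(t)=\varphi(0,t)$ with $\varphi\in\mathcal C$ binary. Thus $\varphi(x,y)=x+\psi(y-x)$. A move is nondecreasing and 1-Lipschitz, and $\psi(t)$ lies between $0$ and $t$. The moves form a compact set that contains the identity and is closed under three constructions:

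- *composition* $\psi\circ\psi'$, coming from $\varphi(x,\varphi'(x,y))$;
- *reversal* $\psi^*(t)=t+\psi(-t)$, coming from $\varphi(y,x)$;
- *repetition* $\psi^{[n]}(t)=w_n$, where $w_0=0$ and $w_{j+1}=w_j+\psi(t-w_j)$.

**Lemma 3.** There is $\rho>0$ such that every move that vanishes at a nonzero point vanishes on $[-\rho,\rho]$.

*Proof.* The zero set of a move $\psi$ is a closed interval with endpoints $-\alpha$ and $\beta$, where $\alpha,\beta\in[0,\infty]$. Under repetition, the remainder $t-w_j$ evolves by the map $r\mapsto r-\psi(r)$, which is continuous, nondecreasing, and moves $r$ toward $0$. The remainder therefore converges to the point of the zero set nearest to $t$. Reversing the limit of $\psi^{[n]}$ gives the move
$$\chi_{\alpha,\beta}(t)=\max(-\beta,\min(t,\alpha)).$$
Its repetitions are $\chi_{n\alpha,n\beta}$.

If the lemma fails, we obtain such moves with $(\alpha_k,\beta_k)\neq(0,0)$ and $\min(\alpha_k,\beta_k)\to0$. Conjugating $\mathcal C$ by $x\mapsto-x$ exchanges $\alpha$ with $\beta$ and $\min$ with $\max$. So, passing to a subsequence, we may assume
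$$\alpha_k\le\beta_k,\qquad \alpha_k\to0,\qquad \alpha_k/\beta_k\to\theta\in[0,1].$$

If $\theta=0$, there are positive integers $n_k$ with $n_k\alpha_k\to0$ and $n_k\beta_k\to\infty$. Then $\min(t,0)$ is a move, so $\min\in\mathcal C$, a contradiction.

If $\theta>0$, then $\beta_k\to0$. Taking $n_k=\lceil s/\beta_k\rceil$ shows that $\chi_{\theta s,s}$ is a move for every $s>0$. Let $\mu$ be the binary minimum if $\theta<1$ and the median if $\theta=1$, and let $m$ be its arity. We show that $\mu\in\mathcal C$, which is again a contradiction.

Fix $y^1,\dots,y^m\in\mathbb R^n$. The set
$$K=\{\varphi(y^1,\dots,y^m):\varphi\in\mathcal C\text{ of arity }m\}$$
is compact, contains each $y^j$, and is closed under $\mathcal C$. Let $x\in K$ be nearest to $z=\mu(y^1,\dots,y^m)$. Define $\sigma(t)$ to be $\theta$, $0$, $-1$ for $t>0$, $t=0$, $t<0$, respectively. For all small $s>0$,
$$x+s\,\sigma(y^j-x)=x+\chi_{\theta s,s}(y^j-x)\in K .$$
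Applying (1) and letting $s\to0$ gives $(z-x)\cdot\sigma(y^j-x)\le0$ for each $j$.

On the other hand, $\sum_j\sigma(y^j_i-x_i)$ has the strict sign of $z_i-x_i$ whenever $z_i\ne x_i$. For the minimum, the sum equals $2\theta$ if $z_i>x_i$, and is at most $\theta-1$ if $z_i<x_i$. For the median, it is at least $1$ or at most $-1$, respectively. Summing over $j$ forces $z=x\in K$. By interpolation, $\mu\in\mathcal C$. ∎

Fix such a $\rho$ and put $I=(-\rho,\rho)$.

**Proposition 1.** For nonzero $s,t\in I$ there is a finite constant $H(s,t)$ such that $|\psi(t)|\le H(s,t)\,|\psi(s)|$ for every move $\psi$.

*Proof.* Otherwise there are moves with $|\psi_k(t)|>k^2|\psi_k(s)|$. Put $n_k=\lceil k/|\psi_k(t)|\rceil$, and let $\psi$ be a limit point of the moves $\psi_k^{[n_k]}$.

When the target is $s$, every step has length at most $|\psi_k(s)|$. The total displacement is at most $(k+\rho)/k^2$, so $\psi(s)=0$.

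When the target is $t'=\rho\operatorname{sgn}t$, every step has length at least $|\psi_k(t)|$ as long as the remaining distance is at least $|t|$. For $k>\rho$ this cannot last for all $n_k$ steps. Hence $|\psi(t')|\ge\rho-|t|>0$, contradicting Lemma 3. ∎

Put $t_0=\rho/2$ and
$$d=\inf\{\psi(t_0):\ \psi\text{ is a move},\ \psi(t_0)>0\}. \tag{2}$$

### B. Clones without small moves

**Proposition 2.** If $d>0$, then $\mathcal C$ is locally trivial.

*Proof.* By compactness, some move $\psi_0$ has $\psi_0(t_0)=d$. For any move $\psi$, the number $\psi(d)=(\psi\circ\psi_0)(t_0)$ lies in $[0,d]$, so it equals $0$ or $d$. Every value of a member of $\mathcal C$ on $\{0,d\}^k$ has the form $\psi(d)$, as one sees by identifying arguments. Thus $\mathcal C$ preserves $\{0,d\}$. We exclude the three operations of Lemma 1.

If a binary $\varphi$ restricts to the minimum, its move has $\psi(d)=0$ and $\psi(-d)=-d$. The Lipschitz bound gives $\psi(t)=t$ on $[-d,0]$, contradicting Lemma 3. The maximum is symmetric.

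Suppose that a ternary $\varphi$ restricts to the majority operation. Define ternary members of $\mathcal C$, with arguments $x,y,z$, by the following rules for $i,j,k\ge1$:
$$\varphi_{0,j,k}=x,\qquad \varphi_{i,0,k}=y,\qquad \varphi_{i,j,0}=z,$$
$$\varphi_{i,j,k}=\varphi(\varphi_{i-1,j,k},\ \varphi_{i,j-1,k},\ \varphi_{i,j,k-1}).$$
We claim that
$$|\varphi_{i,j,k}(t,0,0)|\le w:=\max(|t|-id,\,0).$$
This is clear if an index is zero. Otherwise, by induction, the three inner values have absolute values at most $w+d$, $w$, $w$. The claim then follows from monotonicity, because $\varphi(w+d,w,w)=w$ and $\varphi(-w-d,-w,-w)=-w$.

The same estimate holds in the other two positions, with $j$ or $k$ in place of $i$. So a limit point $\mu$ of $\varphi_{n,n,n}$ returns the repeated value whenever two arguments coincide. Raising the smallest of three arguments to their median shows that $\mu\le\operatorname{med}$. Lowering the largest shows that $\mu\ge\operatorname{med}$. Thus $\operatorname{med}\in\mathcal C$, a contradiction.

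By Lemma 1, every $\varphi\in\mathcal C$ is a projection on $\{0,d\}^k$, say onto coordinate $i$. Let $v$ have entry $0$ in position $i$ and $d$ elsewhere. Then $\varphi(v)=\varphi(-v)=0$. Every $x\in[0,d]^k$ satisfies $x_i\mathbf 1-v\le x\le x_i\mathbf 1+v$, so $\varphi(x)=x_i$. ∎

### C. Clones with small moves

**Proposition 3.** If $d=0$, there are a real $p$ and a move that equals $E_p(0,t)$ for all $t\in I$.

*Proof. Step 1: Velocity fields.* Give $\mathbb R^I$ the product topology. For $\eta>0$, let $W_\eta$ be the closed convex cone generated by the restrictions to $I$ of the moves with $\psi(t_0)\le\eta$. Put
$$W=\bigcap_{\eta>0}W_\eta,\qquad U=\{u\in W:\ u(t_0)=1\}.$$
Every $u\in W_\eta$ is nondecreasing and vanishes at $0$. It also satisfies the inequalities of Prop. 1, which are linear because the signs are known. By Tychonoff's theorem, the sets $\{u\in W_\eta:u(t_0)=1\}$ are compact. They are nested, and they are nonempty because $d=0$. Hence $U$ is nonempty, compact and convex.

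For a move $\chi$, the map $u\mapsto u\circ\chi$ is linear and continuous. It sends generators of $W_\eta$ to generators, since $\psi(\chi(t_0))\le\psi(t_0)$. Therefore
$$u\in W\quad\Longrightarrow\quad u\circ\chi\in W. \tag{3}$$

*Step 2: Flows are moves.* For $u\in U$, put $a(r)=u(r)$ and $b(r)=-u(-r)$ on $(0,\rho)$. These functions are nondecreasing, and they are positive by the inequalities of Prop. 1.

For $s\ge0$ and $0<t<\rho$, let $\Phi_s(t)$ be the number $z\in(0,t]$ with $\int_z^t dr/b(r)=s$, or $0$ if there is none. Define $-\Phi_s(-t)$ in the same way with $a$ in place of $b$, and put $\Phi_s(0)=0$. For each $t\in I$, the path $z(s)=\Phi_s(t)$ is Lipschitz and monotone, starts at $t$, and satisfies
$$z'(s)=u(-z(s))$$
for all but countably many $s$.

We claim that $\Phi_s$ is the restriction of a move. Fix a vector $t\in I^n$ and let $K=\{\psi(t):\psi\text{ a move}\}$. This is a compact subset of $I^n$ containing $t$. If $x=\psi_0(t)\in K$ and $\psi$ is a move, then
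$$x+\psi(-x)=(\psi^*\circ\psi_0)(t)\in K.$$

Let $z\in I^n$, and let $x\in K$ be nearest to $z$. By (1) and Prop. 1, there is a constant $C$, depending only on $x$, such that every generator $\psi$ of $W_\eta$ satisfies
$$(z-x)\cdot\psi(-x)\le\tfrac12|\psi(-x)|^2\le C\,\psi(t_0)^2\le C\eta\,\psi(t_0).$$
The inequality between the outer terms is linear in $\psi$, so it holds throughout $W_\eta$. Letting $\eta\to0$ gives $(z-x)\cdot u(-x)\le0$. Since $u$ is nondecreasing,
$$(z-x)\cdot u(-z)\le(z-x)\cdot u(-x)\le0. \tag{4}$$

Now take $z=z(s)=\Phi_s(t)$, and let $q(s)$ be its squared Euclidean distance from $K$. The function $q$ is Lipschitz, and $q(s+h)\le|z(s+h)-x|^2$ with equality at $h=0$. By (4), $q'\le0$ almost everywhere. As $q(0)=0$, the path stays in $K$. The claim follows by interpolation.

One consequence is that *every $u\in U$ is continuous at $0$*. Indeed, if $b(0+)>0$, then $s=\int_0^{t_0/2}dr/b(r)$ is finite. We get $\Phi_s(t_0/2)=0<\Phi_s(t_0)$, contradicting Lemma 3. The same argument applies to $a$.

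*Step 3: Averaging a field along its own flow.* For $u\in U$ with flow $\Phi$, define
$$(Tu)(t)=\int_0^\infty e^{-s}\,u(\Phi_s(t))\,ds .$$
For each $t$, the function $s\mapsto u(\Phi_s(t))$ is bounded and monotone. So $Tu$ is the pointwise limit of the sums
$$\frac1n\sum_{j=0}^{n^2}e^{-j/n}\,u\circ\Phi_{j/n}.$$
By Step 2 and (3), $Tu\in W$.

For $0<t<\rho$, write $\hat a(t)=(Tu)(t)$ and $\hat b(t)=-(Tu)(-t)$. Changing the variable from time to position gives
$$\hat a(t)=\int_0^t\frac{a(r)}{b(r)}\exp\Big(-\int_r^t\frac1b\Big)dr,\qquad
\hat b(t)=\int_0^t\frac{b(r)}{a(r)}\exp\Big(-\int_r^t\frac1a\Big)dr. \tag{5}$$
In particular, $(Tu)(t_0)>0$.

The map $T$ is continuous on $U$. To see this, let a net $u_\iota$ converge to $u$ in $U$, and fix $0<\delta<t$. On $[\delta,t]$, the functions $a_\iota,b_\iota$ are uniformly bounded above and away from zero. They converge in $L^1[\delta,t]$, since they are monotone and converge at the points of every finite partition. Hence the contributions of $[\delta,t]$ to (5) converge. The contribution of $(0,\delta)$ to $\hat a_\iota(t)$ lies between $0$ and $a_\iota(\delta)$, because $e^{-s}ds$ has total mass one. This bound converges to $a(\delta)$, which tends to $0$ with $\delta$ by Step 2. The argument for $\hat b$ is the same.

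Apply Lemma 2 to the self-map $u\mapsto Tu/(Tu)(t_0)$ of $U$. We obtain $u\in U$ and $\lambda>0$ with $Tu=\lambda u$.

*Step 4: The fixed point is exponential.* The functions in (5) are continuous on $(0,\rho)$. Therefore so are $a=\hat a/\lambda$ and $b=\hat b/\lambda$. We may then differentiate (5) to get
$$\hat a'=\frac{a-\hat a}{b},\qquad \hat b'=\frac{b-\hat b}{a}.$$
With $c=(1-\lambda)/\lambda$, this reads
$$a'=c\,\frac ab,\qquad b'=c\,\frac ba .$$
Since $a$ is positive and $a(0+)=0$, we have $c>0$. Moreover,
$$\Big(\frac1b-\frac1a\Big)'=-\frac{c}{ab}+\frac{c}{ab}=0 .$$
Let $\kappa$ be the constant value of $1/b-1/a$. The equations become
$$a'=c(1+\kappa a),\qquad b'=c(1-\kappa b),\qquad a(0+)=b(0+)=0 .$$
Their solution is $u=c\,g_p$ on $I$, with $p=c\kappa$. Along the flow of this field,
$$\frac{d}{ds}g_p(z)=c\,e^{pz}g_p(-z)=-c\,g_p(z).$$
At time $s=(\ln2)/c$ we get $g_p(\Phi_s(t))=g_p(t)/2$. That is, $\Phi_s(t)=E_p(0,t)$ on $I$, and Step 2 completes the proof. ∎

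### D. From nearby arguments to all arguments

**Proposition 4.** Let $p$ be real and $\delta>0$. If some $\varphi\in\mathcal C$ equals $E_p(x,y)$ whenever $|x-y|\le\delta$, then the binary $E_p$ belongs to $\mathcal C$.

*Proof.* Write $E=E_p$ and $\gamma=\min(E(0,\delta),\,\delta-E(0,\delta))$. This number is positive and nondecreasing in $\delta$. It suffices to extend the agreement from $\delta$ to $\delta+\gamma$, since we can then repeat the extension and take a limit.

Define members of $\mathcal C$ by $\varphi_0=\varphi$ and
$$\varphi_{n+1}(x,y)=\varphi\big(\varphi(x,\varphi_n(x,y)),\ \varphi(\varphi_n(x,y),y)\big).$$
Fix $x,y$ with $|x-y|\le\delta+\gamma$. Let $J$ be the interval of points between $x$ and $y$ that are within $\delta$ of both.

Both $\varphi(x,y)$ and $E(x,y)$ lie in $J$. This is clear if $|x-y|\le\delta$. Otherwise, translate so that $\{x,y\}=\{0,t\}$ with $\delta<t\le\delta+\gamma$. Comparing with the pair in which $t$ is replaced by $\delta$ puts both values in
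$$[E(0,\delta),\,E(0,\delta)+\gamma]\subseteq[\gamma,\delta]\subseteq[t-\delta,\delta]=J.$$

For $z\in J$, the Lipschitz bound gives $|E(x,z)-E(z,y)|\le\delta$. Hence
$$\varphi(\varphi(x,z),\varphi(z,y))=E(E(x,z),E(z,y))=E(z,E(x,y))\in J.$$
In the coordinate $g_p$, each iteration halves the distance to $E(x,y)$. So any limit point of $(\varphi_n)$ agrees with $E$ whenever $|x-y|\le\delta+\gamma$. ∎

## VI. Mixability Versus Universality

> **Theorem 2.** Every library, finite or infinite, is either mixable or universal, and not both.

A $k$-ary *polymorphism* of a library is a family $\varphi=(\varphi_\omega)_{\omega\in\Omega}$ of maps $\mathbb R^k\to\mathbb R$ that preserves every component of the library and of the plumbing. As in Def. 7, each coordinate uses the map of its unit.

Preserving the plumbing is equivalent to each $\varphi_\omega$ being a mean. Indeed, the gains give monotonicity and commutation with rational translations, and hence with all translations. The limits give $\varphi_\omega(0)=0$. The converse is immediate.

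Polymorphisms are closed under composition. They are closed under pointwise limits because components are closed. By compactness, their $\omega$-entries form a clone $\mathcal C_\omega$.

*Proof of Theorem 2.* If no $\mathcal C_\omega$ is locally trivial, the library is mixable by Prop. 5. Otherwise it is universal by Prop. 6.

Suppose that it were both. Apply Def. 8 with $\delta=d/2$ to
$$S_d=\{(d,0,0),\ (0,d,0),\ (0,0,d)\}. \tag{6}$$
Take three solutions with these marked tuples and combine them using the standard means. The result is a solution with marked tuple $(m,m,m)$ for some $m$. Its distance from $S_d$ is at least $d/2$, a contradiction. ∎

**Proposition 5.** If no $\mathcal C_\omega$ is locally trivial, the library is mixable.

*Proof.* Call a ternary map *cyclic* if it is invariant under cyclic shifts of its arguments. For ternary polymorphisms, put
$$(\varphi\star\tau)(x,y,z)=\varphi\big(\tau(x,y,z),\ \tau(y,z,x),\ \tau(z,x,y)\big).$$
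On a unit where $\varphi$ is cyclic, $\varphi\star\tau$ is cyclic. On a unit where $\tau$ is cyclic, $\varphi\star\tau$ equals $\tau$. By Theorem 1, each unit has a polymorphism that is standard, and hence cyclic, on that unit. Combining these by $\star$ gives a polymorphism $\varphi$ that is cyclic on all units.

We now make $\varphi$ standard one unit at a time. Let $\mathcal P$ be the smallest set of polymorphisms that contains $\varphi$ and the projections and is closed under composition and limits. For the next unit $\omega$, the $\omega$-entries of $\mathcal P$ form a clone. It contains a cyclic map, so it is not locally trivial. Theorem 1 gives a ternary $\tau\in\mathcal P$ with $\tau_\omega$ standard. Then $\varphi\star\tau$ is cyclic on all units and standard on $\omega$.

It remains to check a unit $\omega'$ on which $\varphi$ was already standard. There $\tau_{\omega'}$ belongs to the clone generated by $\varphi_{\omega'}$.

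- If $\varphi_{\omega'}=E_p$ with $p$ finite, then $\tau_{\omega'}$ is a weighted version of $E_p$.
- If $\varphi_{\omega'}$ is $\min$ or $\max$, then $\tau_{\omega'}$ is the same operation on a nonempty subset of the arguments.
- If $\varphi_{\omega'}=\operatorname{med}$, then $\tau_{\omega'}$ is a projection or $\operatorname{med}$, since these four maps are closed under $\operatorname{med}$.

In each case $(\varphi\star\tau)_{\omega'}=\varphi_{\omega'}$. Replace $\varphi$ by $\varphi\star\tau$ and continue. ∎

**Proposition 6.** If $\mathcal C_\omega$ is locally trivial with parameter $d$, then Def. 8 holds for this $\omega$ and $d$.

*Proof.* First let $S=\{y^1,\dots,y^k\}$ be finite. Form an infinite diagram with a wire $(\omega',a)$ of unit $\omega'$ for every $\omega'\in\Omega$ and $a\in\mathbb R^k$. For every component $D$ of the library or plumbing, and all $w^1,\dots,w^k\in D$, add a node $D$. If its $i$-th port has unit $\omega_i$, attach that port to the wire $(\omega_i,(w^1_i,\dots,w^k_i))$. The solutions of this diagram are exactly the $k$-ary polymorphisms.

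Mark the wires $(\omega,(y^1_i,\dots,y^k_i))$ for $i=1,\dots,n$. The $j$-th projection is a solution with marked tuple $y^j$. By local triviality, every solution has its marked tuple in $S$.

The nodes include the two limits that confine the wire $(\omega',a)$ to $[-N_a,N_a]$, where $N_a=\lceil\max_j|a_j|\rceil$. Consider the finite subdiagrams $G$ that contain the marked wires and, with each wire, these two limits. For such $G$ and $0<\varepsilon\le1$, let $Z(G,\varepsilon)$ consist of the assignments in the compact space
$$\prod_{(\omega',a)}[-N_a-1,\ N_a+1]$$
that restrict to $\varepsilon$-solutions of $G$ and have marked tuple at distance at least $\delta$ from $S$.

These sets are closed and directed downward. Since components are closed, a point in all of them would be a solution with marked tuple outside $S$. Thus some $Z(G,\varepsilon)$ is empty. Every $\varepsilon$-solution of this $G$ extends by zeros to a point of the product space, so $G$ has both required properties.

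For compact $S$, choose a positive rational $\delta'\le\delta/4$ and a finite $\delta'$-net $S'\subseteq S$. Apply the finite case to $S'$ with accuracy $\delta/4$. Join each marked wire to a new wire by two gains, requiring their values to differ by at most $\delta'$. Mark the new wires instead. After decreasing $\varepsilon$ to at most $\delta/8$, both properties hold for $S$. ∎

## VII. Complexity of Co-Design

> **Theorem 3.** (a) For every finite mixable library, Problem 1 has a deterministic algorithm with running time polynomial in the input size, $B$ and $1/\varepsilon$.
>
> (b) For every library that is not mixable, there are a finite sublibrary and constants $B_0,\varepsilon_0>0$ for which it is NP-hard to distinguish diagrams with a solution in the range $[-B_0,B_0]$ from diagrams with no $\varepsilon_0$-solution.

*Proof.* Part (a) is Prop. 7 below.

For (b), we reduce from positive 1-in-3 satisfiability, which is NP-complete [8]. An instance is a list of triples of Boolean variables, and the question is whether some assignment makes exactly one variable true in each triple.

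By Theorem 2, the library is universal. Fix a diagram $G$ and a tolerance $\varepsilon_0$ for the set (6), with $\delta=d/2$. Let $B_0$ bound the values of three solutions with the three required marked tuples. Create a wire for each Boolean variable and a copy of $G$ for each triple, identifying the marked wires with the wires of that triple.

A satisfying assignment yields a solution in the stated range. Conversely, given an $\varepsilon_0$-solution, declare a variable true if its wire exceeds $d/2$. Each triple then has exactly one true variable. ∎

### A. The algorithm

Fix a finite mixable library and a family $\varphi$ of standard means as in Def. 7. A *median wire* is one whose unit is assigned $\operatorname{med}$. Put $\eta=1/\lceil6/\varepsilon\rceil$ and $\Gamma=\eta\mathbb Z\cap[-B,B]$.

1. For each node $c$, list the set $T_c$ of assignments of values in $\Gamma$ to its wires that pass the test of accuracy $\eta$.

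2. By linear programming, find probability distributions $\pi_c$ on $T_c$ and $\mu_v$ on $\Gamma$ such that the marginal of $\pi_c$ on each of its wires $v$ is $\mu_v$. If there are none, report infeasibility. Otherwise obtain a solution of largest support, by maximizing each variable in turn and averaging the results.

3. Give each non-median wire $v$ the value of its unit's mean on $\mu_v$. For $\min$ or $\max$, this is the least or greatest point of the support. For finite $p$, it is $g_p^{-1}\big(\sum_t\mu_v(t)g_p(t)\big)$, computed to within $\eta/2$.

4. Keeping these values fixed, list for each node $c$ the set $T'_c$ of grid assignments to its median wires that pass the test of accuracy $3\eta$. The step fails if some $T'_c$ is empty. Otherwise, for each $c$, collect all clauses valid on $T'_c$ that have at most two literals of the form $x_v<t$ or $x_v>t$, with $t\in\Gamma$. Find a grid assignment satisfying all collected clauses and return it together with the fixed values. The step fails if there is none.

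The last search is an instance of 2-SAT. Its Boolean variables are the statements $x_v\ge t$, linked by the implications between consecutive thresholds.

The finite exponents $p$ are fixed real numbers, but they need not be computable. Let $P$ be an integer bounding their absolute values. We run Steps 3 and 4 for every way of replacing them by multiples of $\eta/B^2$ in $[-P,P]$, and report infeasibility if all runs fail.

**Proposition 7.** The algorithm solves Problem 1 within the bound of Theorem 3(a).

*Proof.* The number of units and the number of ports per component are bounded. So the tables, the linear program, the 2-SAT instances and the list of trial exponents all have polynomial size. The exponentials and logarithms in Step 3 can be evaluated to the required accuracy in polynomial time.

For $\alpha\ge0$, write $D^\alpha=\{x:\operatorname{dist}(x,D)\le\alpha\}$. Since means are 1-Lipschitz, $\varphi$ preserves $D^\alpha$ for every component $D$.

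*Every returned assignment is an $\varepsilon$-solution.* Fix a node $c$ with component $D$, and let $w$ be the returned values on its median wires. Let $Q$ be the closure of $T'_c$ under $\operatorname{med}$. Together with the fixed values on the other wires, each point of $T'_c$ lies in $D^{6\eta}$. The same holds for each point of $Q$, because $\varphi$ preserves $D^{6\eta}$ and leaves the fixed values unchanged. It therefore suffices to show that $w\in Q$.

Consider the conditions $x_v\ge w_v$ and $x_v\le w_v$, over the median wires of $c$. Any two hold together somewhere in $T'_c$, since otherwise $w$ would violate a collected clause. Suppose that any $m\ge2$ of them hold together somewhere in $Q$. Given $m+1$ conditions, choose three of them, and for each take a point of $Q$ satisfying the other $m$. The median of these three points satisfies all $m+1$. By induction, one point of $Q$ satisfies all the conditions, and this point is $w$.

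*If a solution in range exists, an assignment is returned.* Round the solution down to a grid assignment $\bar x$. Its restriction to each node $c$ lies in $T_c$. So the linear program is feasible, and that restriction lies in the support of $\pi_c$.

Let $z_v$ be the exact value in Step 3, computed with the true exponent. Apply Lemma 4 below to $D^{2\eta}$ and the support of $\pi_c$, with the restriction of $\bar x$ as the first point. It shows that the tuple taking the values $\bar x_v$ on median wires and $z_v$ on the others lies in $D^{2\eta}$.

To control the error in the exponent, let $\Lambda(p)=\ln\sum_t\mu_v(t)e^{pt}$. The weighted mean in Step 3 equals $\int_0^1\Lambda'(sp)\,ds$. Since $\Lambda''$ is the variance of a distribution on $[-B,B]$, this mean is $(B^2/2)$-Lipschitz in $p$. For the nearest trial exponents, all computed values are therefore within $\eta$ of $z_v$. In that run, the median part of $\bar x$ restricts to an element of every $T'_c$, and Step 4 succeeds. ∎

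**Lemma 4.** Let $D$ be closed and preserved by $\varphi$, and let $y^1,\dots,y^m\in D$. For a probability vector $\pi$, define $y(\pi)$ coordinatewise as follows:

- for a finite exponent $p$, take the $\pi$-weighted mean $E_p$ of the $y^j$;
- for $\min$ or $\max$, take the minimum or maximum over all the $y^j$;
- for $\operatorname{med}$, take the coordinate of $y^1$.

Then $y(\pi)\in D$.

*Proof.* The set $\Pi=\{\pi:y(\pi)\in D\}$ is closed. Starting from $x=y^1$ and replacing $x$ by $\varphi(x,x,y^j)$ for $j=1,\dots,m$ produces a point of the form $y(\pi)$. So $\Pi$ is nonempty.

If $\pi\in\Pi$, then
$$\varphi(y(\pi),y(\pi),y^j)=y\big((2\pi+e_j)/3\big).$$
Iterating and passing to the limit gives $e_j\in\Pi$ for every $j$. The set $\Pi$ is also closed under averaging three points. It thus contains every probability vector whose denominators are powers of $3$, and hence the whole simplex. ∎

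### B. Pareto fronts and safety margins

**Remark 1 (Pareto fronts).** Suppose that a fixed number $m$ of wires are objectives to be minimized. Following [9], run the algorithm once for each vector of upper limits in $\Gamma^m$, and keep the returned designs with minimal objective vectors. This takes polynomial time. For every solution in range, the resulting antichain contains an $\varepsilon$-solution that uses at most $e^{2\varepsilon}$ times as much of each resource.

**Remark 2 (Exactly feasible designs).** For design problems, replace every component $D$ by the derated component $\{(f,r):(f+\varepsilon\mathbf 1,\,r-\varepsilon\mathbf 1)\in D\}$. This is a translate of $D$, so it is preserved by the same means. An $\varepsilon$-solution of the derated diagram solves the original one exactly. The algorithm therefore either returns a feasible design, or establishes that no design in range has safety factor $e^\varepsilon$ on all ports.

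## VIII. Extended Examples

*The usual arithmetic.* Suppose first that all quantities are treated as having one unit, so that any quantity may be converted into any other at a fixed rate.

**Corollary 1.** Consider a library with one unit that contains the adder.

(a) It is mixable if and only if it is preserved by $M_p$ for some $p\in[-\infty,1]$.

(b) If it contains the multiplier, it is mixable if and only if all components are log-log convex or all are closed under minimum. Otherwise Def. 8 holds for every $d>0$.

(c) If it contains the rounder, it is mixable if and only if all components are closed under minimum.

*Proof.* The adder, multiplier and rounder are all closed under minimum. We list feasible points in physical coordinates, with the resource last.

For the adder, the points $(1,3,4)$, $(3,1,4)$, $(2,2,4)$ exclude $p>1$. The points $(1,3,4)$, $(3,1,4)$, $(3,3,6)$ exclude the median. This gives (a). Each $p\le1$ does preserve the adder, by Minkowski's inequality.

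For the multiplier, the points $(\frac12,2,1)$, $(2,\frac12,1)$, $(1,1,1)$ exclude $p>0$. The points $(X,X,X^2)$ with $X=1,1,2$ exclude finite $p<0$, because
$$M_p(1,1,4)=M_{2p}(1,1,2)^2<M_p(1,1,2)^2.$$
Only $p=0$ and $p=-\infty$ remain.

If such a library is not mixable, its clone is locally trivial by Prop. 5. In logarithmic coordinates, preserving the multiplier means that $\varphi(x)+\varphi(y)\le\varphi(x+y)$. If $\varphi$ is the $i$-th projection near $0$, then $\varphi(x)\ge n\varphi(x/n)=x_i$ for large $n$. Also $\varphi(x)\le-\varphi(-x)\le x_i$. So all polymorphisms are projections, and Prop. 6 applies with every $d$. This proves (b).

For the rounder, the points $(1,1)$, $(1,1)$, $(2,2)$ exclude every finite $p$. With (a), this gives (c). ∎

**Example 2 (Drone components).** The drone model of [1] uses adders, multipliers, a rounder, and a choice of batteries with a trade-off between mass and cost. With units identified, this library is universal by Corollary 1. Any trade-off between resources would have had the same effect. The resulting hardness concerns the family of all diagrams built from these parts; the particular diagram in [1] is easily solved.

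**Example 3 (Different means for different units).** Take three units, count, mass and cost, each with an adder. Allow the rounder on counts. Add a component that provides a count $N$ using mass $R_1$ and cost $R_2$, subject to $N\le R_1R_2$. This library contains both integer rounding and a continuous trade-off. It is nevertheless mixable, with $\min$ for count and $M_1$ for mass and cost.

Now add a component that requires a count at least as large as a given mass. By the proof of Corollary 1, count must use $\min$, and cost must use some $M_p$ with $p\le1$. The new component forces mass to use $\min$ too. Combining the points $(N,R_1,R_2)=(1,1,1)$, $(1,1,1)$, $(1,\frac12,2)$ gives $N=1$, $R_1=\frac12$ and $R_2\le\frac43$, which is infeasible. So this one conversion makes the library universal.

**Example 4 (No standard mean can be omitted).** The two design problems $R\ge M_p(F_1,F_2,F_3)$ and $F\le M_p(R_1,R_2,R_3)$ are preserved by $M_p$. Applying a standard mean to the three cyclic shifts of a tight point shows that it can preserve both only if it equals $M_p$.

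The design problems $\min(F_1,F_2)\le1$ and $\max(R_1,R_2)\ge2$ are preserved by the median. Among the power means, the first admits only $\min$ and the second only $\max$.

## IX. Discussion of Related Work

*Co-design and structured optimization.* The framework is Censi's [1], and relaxations with tolerances appear in [10]. Cai et al. [3] reduce linear design problems to multi-objective linear programming and approximate convex ones by polyhedra. Log-log convexity is the basis of disciplined geometric programming [4]. The case without resource trade-offs corresponds to Parker's monotone programs [5]. The tractability of each row of Table I is familiar. The new assertion is that these rows, combined across units, exhaust the possibilities.

*Constraint satisfaction on finite domains.* Dichotomies are due to Schaefer [8] for two elements, and to Bulatov [11] and Zhuk [12] in general. They do not apply directly to a discretized diagram, since rounding a convex relation to a grid need not preserve any useful polymorphism.

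Several tools used here come from that literature. The use of polymorphisms follows [13], and Prop. 6 is a compact version of Geiger's construction [14]. The composition $\star$ is standard for cyclic terms [15]. Rounding the basic linear program by symmetric operations follows [16]. The treatment of minimum and maximum goes back to [17], and the median argument in Prop. 7 is the usual one for majority operations [18].

*Constraint satisfaction on numerical domains.* The closest classification is that of Bodirsky, Jonsson and von Oertzen [19]. They show that a semilinear extension of $(\mathbb R;\,x+y=z,\,\le,\,1)$ is tractable when its relations are essentially convex and NP-hard otherwise. Their hardness result extends to semialgebraic relations with rational witnesses. Jonsson and Thapper [20] classify the semilinear languages containing $x+y=z$. Bodirsky and Mamino prove maximality results for the max-closed [21] and median-closed [22] semilinear classes. Bodirsky, Martin and Mottet [23] treat languages definable over the ordered integers.

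Those results concern exact feasibility, so Theorem 3 does not subsume them. In exchange for the tolerance, it removes both the definability hypothesis and the equation $x+y=z$. A continuum of tractable classes then appears.

*Characterizations of means.* The means of Def. 1 are the normalized topical functions of nonlinear Perron–Frobenius theory [24]. The classical results of Kolmogorov, Nagumo and de Finetti characterize power means by homogeneity together with an associativity axiom; see [25]. Kupper and Schachermayer [26] obtain the family $E_p$ from law invariance and time consistency. Theorem 1 assumes no such identity. It shows, for instance, that any commutative binary mean, however irregular, generates a standard mean by composition and limits. The nearest-point argument for invariance under a flow, used in Prop. 3, is that of Bony [27] and Brezis [28].

## X. Conclusions

For real-valued co-design with gains and limits, tractability up to a tolerance is decided by one closure property of the library. If its components are preserved by a common choice of power means and medians, a linear program followed by 2-SAT solves every diagram, whatever its feedback structure. Otherwise the library can imitate arbitrary relations on a small range, and a fixed tolerance is already NP-hard. A modeling language that promises efficient solution of all its diagrams must therefore stay within one of the mixable classes, unless P = NP.

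The classification does not address exact feasibility, running times polynomial in $\log(1/\varepsilon)$, restricted families of diagrams, or ports ordered by posets other than products of real intervals.
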